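# When persistence determines the symbolic dynamics of a chaotic flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** State space persistence analysis, introduced by Yalnız and Budanur, infers that a trajectory shadows a periodic orbit from the closeness of their persistence diagrams. The support for this inference has been numerical. We prove that, for a nondegenerate orbit sampled densely in the full state space, the inference is valid if and only if no other periodic orbit of equal or smaller period has the same diagram of holes. We then show that a small random change of the observable removes both this condition and the need for dense sampling. On an invariant set of dimension $m$, the diagram of more than $2m+1$ samples determines the state up to a shift of at most $m$ samples, away from short resonances. On manifolds the inverse is Lipschitz, and both numbers are optimal. More than $m+1$ samples suffice to recover typical itineraries and their transition probabilities from a dense enough set of periodic orbits.

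> A persistence diagram forgets where a set of points lies, how it is oriented, and in which order its points were visited. Symbolic dynamics asks for a record of where a trajectory has been. We show that, for deterministic dynamics, the diagram typically contains this record, even when only one scalar quantity is measured.

## I. Introduction

A chaotic trajectory cannot be predicted far ahead, but the sequences of state space regions that it visits have reproducible statistics. In low dimensions these sequences are read off from a Poincaré map. In high dimensions one records which unstable periodic orbits the trajectory follows, and this requires a test for shadowing.

Yalnız and Budanur [1] proposed to compare the persistence diagram of a trajectory segment with that of a periodic orbit. They demonstrated this test on the Rössler and Kuramoto–Sivashinsky systems, and suggested that its robustness to the choice of norm might be provable. With Hof [2], they used it to reduce a turbulent flow to a Markov chain with 17 states. Other tests compare states directly [3] or in a learned latent space [4].

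The stability of persistence implies that nearby trajectories have nearby diagrams. The test relies on the converse, which fails for general point clouds. Beers *et al.* [5] identify a generic cloud from its barcode under a global rigidity condition. Bailey [6] recovers a swarm formation locally from diagrams and their time derivatives along a particular flow. Holes in a trajectory are a known signature of recurrence [7–9], but these results do not bound the distance to a given orbit. Delay embedding theorems [10–12] recover the state from time-ordered measurements, whereas a diagram discards the order. Unlabeled sensing [13] allows unordered measurements, but of a vector in a linear space. To our knowledge, the converse needed in Refs. 1 and 2 has not been proved.

In this paper we prove it and strengthen the method. Theorem 1 gives a necessary and sufficient condition for the original test to work under dense sampling. Theorem 2 gives an exact version at finite sampling, and Theorem 3 shows that its sample count is optimal. Theorem 4 recovers itineraries and transition probabilities.

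Section II fixes notation, and Sec. III describes the modified method. We prove the theorems in Sec. IV, discuss them in Sec. V, and conclude in Sec. VI. Two technical tools are proved in the appendices.

## II. Preliminaries

We consider a smooth flow $f^t$ on $\mathbb R^D$ with velocity $v$ and a compact invariant set $X$. Hausdorff dimension is denoted by $\dim$. The constants $c,C>0$ may change from line to line.

### A. Symbolic dynamics and shadowing

Fix a sampling time $t_s$ and put $F=f^{t_s}$. A coarse graining is a Borel map $\sigma$ from $X$ to a finite alphabet. The *itinerary* of $x$ is the sequence $\sigma(F^jx)$.

For $N=n+1\ge2$, the *window* of $x$ is
$$Z(x)=(x,Fx,\dots,F^nx).$$
We call $x$ *nonresonant* if $F^jx\ne x$ for $1\le j\le 2n$.

For a periodic orbit $\gamma$ of least period $T$, we write $\rho(y)=\operatorname{dist}(y,\gamma)$. The orbit is *nondegenerate* if $1$ is an algebraically simple eigenvalue of $Df^T$ at its points.

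### B. Persistent homology

At scale $s$, the Vietoris–Rips complex of a set in $\mathbb R^r$ consists of its finite subsets of diameter at most $s$. The diagrams ${\rm PD}_0$ and ${\rm PD}_1$ list the birth and death scales of components and holes, with coefficients in any field. We drop the component that never dies.

Let $W_p$ be the Wasserstein distance with any $L_q$ ground norm. Let $d_B\le W_p$ be the bottleneck distance, which is the case $p=q=\infty$. We use two standard facts.

**(P1)** For compact $A,A'\subset\mathbb R^r$, the bottleneck distance between their diagrams in each degree is at most twice their Hausdorff distance [14].

**(P2)** The diagram ${\rm PD}_0$ of $N$ points consists of the pairs $(0,\ell_e)$, where $\ell_e$ are the $n$ edge lengths of a minimum spanning tree [5]. Repeated points give edges of length zero.

If two diagrams as in (P2) are at distance $d_B$, some bijection between the edges of the trees changes lengths by at most $2d_B$. Indeed, the edges left unmatched by an optimal matching are equally many on both sides and have length at most $2d_B$.

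Given an observable $h:\mathbb R^D\to\mathbb R^r$, let ${\rm PD}_j(x)$ be the diagrams of $h(Z(x))$, and define
$$S(x,y)=\sum_{j=0}^1w_j\,W_p\big({\rm PD}_j(x),{\rm PD}_j(y)\big),\qquad w_j\ge0.\tag{1}$$
The shadowing distance of Refs. 1 and 2 is Eq. (1) with $h$ a linear projection, $x$ a chosen point of $\gamma$, and $Nt_s\approx T$. Those papers use $p=2$ and $p=\infty$, respectively.

The same formula defines a pseudometric on lists $z$ of $N$ points in $\mathbb R^r$. A diagram has at most $N^2$ bars, so for fixed $N$, (P1) gives
$$S(z,z')\le C\max_j|z_j-z_j'|.\tag{2}$$

**Lemma 1.** *Suppose that, at scale $s$, whenever $z_iz_k$ is an edge and $i<j<k$, both $z_iz_j$ and $z_jz_k$ are edges. Then there are no holes at scale $s$.*

*Proof.* An edge $z_iz_k$ with $k>i+1$ is homologous to $z_iz_{i+1}+z_{i+1}z_k$. By induction, every cycle is homologous to a cycle on the path $z_0z_1\cdots z_n$. Such a cycle is zero. ∎

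## III. Persistence analysis with a randomized observable

### A. Observable

Start from any $C^2$ map $h_0:\mathbb R^D\to\mathbb R^r$, with $r\ge1$. It may be the identity, a principal component projection, or a single scalar measurement. Replace it by
$$h(\xi)=h_0(\xi)+\sum_{j=1}^{n}\ \sum_{l=0}^{3N-1}\omega_{jl}\,\langle a_j,\xi\rangle^l,\qquad a_j\in\mathbb R^D,\quad\omega_{jl}\in\mathbb R^r.\tag{3}$$
A statement holds for *typical* $h$ if it holds for Lebesgue-almost every $(a,\omega)$. It then holds with probability one when the parameters are drawn from any density, however small the coefficients $\omega$ are. The correction costs $O(ND+N^2r)$ operations per state.

### B. Base set of periodic orbits

Choose a finite set $\Lambda\subset X$ of points on periodic orbits, and store the diagrams of their windows. We use the same $N$ for all orbits and allow several phases on each.

### C. Assignment of symbols

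Suppose that we measure a list $\tilde z$ with $|\tilde z_j-h(F^jy)|\le\eta$. Let $\hat y\in\Lambda$ minimize $S(\hat y,\tilde z)$, and output the symbol $\sigma(\hat y)$.

If $x\in\Lambda$ is nearest to $y$, the triangle inequality and Eq. (2) give
$$S(\hat y,y)\le S(x,y)+2S(\tilde z,y)\le C\big(\operatorname{dist}(y,\Lambda)+\eta\big).\tag{4}$$
It remains to show that a small value of $S(\hat y,y)$ locates $y$.

## IV. Guarantees

### A. The original shadowing distance

In this subsection $h=P$ is a fixed linear map with $|Px-Py|\ge\kappa|x-y|$ on $X$, for some $\kappa>0$. This includes the full state space with any inner product.

A *twin* of $\gamma$ is another periodic orbit $\gamma'\subset X$, of least period at most $T$, such that the curves $P\gamma$ and $P\gamma'$ have diagrams of holes at bottleneck distance zero.

**Theorem 1.** *Let $\gamma\subset X$ be nondegenerate, $w_1>0$, and $1<p\le\infty$. There is a constant $C$ such that the following hold for all $0<t_s<T$, with $N=\lceil T/t_s\rceil$, and all $x\in\gamma$, $y\in X$.*

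*(a) $S(x,y)\le C\,(\rho(y)+t_s)^{1-1/p}$.*

*(b) If $\gamma$ has no twin, then $\rho(y)\le C\,(S(x,y)+t_s)$.*

*(c) If $y$ lies on a twin, then $S(x,y)\le C\,t_s^{1-1/p}$.*

Thus, as $t_s\to0$, a threshold on $S$ can locate $\gamma$ to any prescribed accuracy exactly when $\gamma$ has no twin.

*Proof of (a) and (c).* Let $V=\max_X|Pv|$. The Hausdorff distance from $PZ(y)$ to $P\gamma$ is at most $C\rho(y)+Vt_s$. By (P1), the diagrams of $x$ and $y$ are within bottleneck distance $C(\rho(y)+t_s)$.

If $y$ lies on a twin $\gamma'$, then $PZ(y)$ is within $Vt_s$ of $P\gamma'$. Both curves are connected, so their diagrams agree in degree zero as well. The bottleneck distances are therefore at most $4Vt_s$.

All projected windows lie on curves of length at most $VT$, so Lemma 2 of Appendix A gives both claims.

*Proof of (b).* If the claim fails, there are sampling times $t_i$ and points $x_i\in\gamma$, $y_i\in X$ with
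$$b_i+t_i=o(\rho(y_i)),\qquad b_i=d_B({\rm PD}_1(x_i),{\rm PD}_1(y_i)).$$
In particular, $b_i,t_i\to0$. We pass to subsequences freely and assume that $y_i\to y$.

*The reference window has a long bar that is born early.* Choose $\delta>0$ so that any two points of $P\gamma$ at distance at most $\delta$ are joined by an arc of duration less than $T/3$. Mark a point of $\gamma$ that is not a sample. To each oriented edge at scale $\delta$, assign the signed number of times its short arc crosses the mark.

This defines a cocycle, since three short arcs cannot wind around $\gamma$. For large $i$, it takes the value $1$ on the closed polygon through the successive samples. That polygon is present at scale $Vt_i$. Hence ${\rm PD}_1(x_i)$ has a bar containing $[Vt_i,\delta]$.

*The window of $y_i$ almost recurs.* For large $i$, this bar is matched to a bar of ${\rm PD}_1(y_i)$ with birth $s_i\le Vt_i+b_i$ and death at least $\delta-b_i$. The diameters of these windows stay away from zero, so $y$ is not an equilibrium.

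Since $|Pv|\ge\kappa|v|$ on $X$, there is $\tau>0$ such that, for large $i$,
$$\langle Pv(f^ty_i),Pv(f^{t'}y_i)\rangle>0\qquad\text{for }t,t'\in[0,T],\ |t-t'|\le\tau .$$
Among any three samples spanning a time at most $\tau$, the first and last are therefore the farthest apart. By Lemma 1, some edge at scale $s_i$ joins samples more than $\tau$ apart in time.

We obtain a sample $\xi_i$ of $Z(y_i)$ and a time $\theta_i\in(\tau,T]$ with
$$|f^{\theta_i}\xi_i-\xi_i|\le s_i/\kappa=o(\rho(\xi_i)).\tag{5}$$
Here we used $\rho(y_i)\le C\rho(\xi_i)$, which holds because the backward flow is Lipschitz over bounded times and preserves $\gamma$.

*The recurrence is near $\gamma$.* Let $\xi_i\to\xi$ and $\theta_i\to\theta\in[\tau,T]$. By Eq. (5), $\xi$ and $y$ lie on a periodic orbit $\gamma'$ of least period at most $T$. The sets $PZ(y_i)$ and $PZ(x_i)$ converge to $P\gamma'$ and $P\gamma$. Since $b_i\to0$, (P1) and the absence of twins give $\gamma'=\gamma$. Hence $\theta=T$.

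Write $\xi_i=\zeta_i+\rho(\xi_i)u_i$, where $\zeta_i$ is a nearest point of $\gamma$. Let $u_i\to u$, which is a unit vector orthogonal to $v(\xi)$. Expanding about $\zeta_i$ gives
$$f^{\theta_i}\xi_i-\xi_i=(\theta_i-T)\,[v(\xi)+o(1)]+\rho(\xi_i)\,[(Df^T(\xi)-I)u+o(1)].$$
By Eq. (5), the ratio $(\theta_i-T)/\rho(\xi_i)$ is bounded, and $(Df^T(\xi)-I)u$ is a multiple of $v(\xi)$. Thus $(Df^T(\xi)-I)^2$ annihilates the independent vectors $u$ and $v(\xi)$. This contradicts nondegeneracy. ∎

### B. Exact recovery at finite sampling

From now on $t_s$ and $N$ are fixed, $w_0>0$, and $1\le p\le\infty$. Let $\Gamma\subset X$ be a nonempty compact set of nonresonant points, and put $g=\dim\Gamma$. It is the set of reference states.

**Theorem 2.** *(a) If $n>\dim(\Gamma\times X)$, then for typical $h$ and all $x\in\Gamma$, $y\in X$,*
$${\rm PD}_0(x)={\rm PD}_0(y)\ \Longrightarrow\ y=F^kx\ \text{ for an integer } |k|\le g .$$

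*(b) If $X$ lies in an $m$-dimensional $C^2$ submanifold $M$ and $n>g+m$, then for typical $h$ there are $c,C>0$ such that*
$$c\min_{|k|\le g}|y-F^kx|\ \le\ S(x,y)\ \le\ C\,|y-x|\qquad(x\in\Gamma,\ y\in X).\tag{6}$$

One may always take $M=\mathbb R^D$. The three main cases of (b) are as follows.

| Reference set $\Gamma$ | Samples | Conclusion |
|---|---|---|
| One point $x$ | $N\ge m+2$ | $S(x,y)$ is comparable to $\lVert y-x\rVert$ |
| A periodic orbit $\gamma$ | $N\ge m+3$ | $\min_{x\in\gamma}S(x,y)$ is comparable to $\rho(y)$ |
| All of $X$ | $N\ge 2m+2$ | Any state is recovered stably, up to a shift of at most $m$ samples |

The proof follows the dimension-counting strategy of Sauer, Yorke, and Casdagli [11], applied to semialgebraic sets as in Ref. 15. Two difficulties are specific to persistence. Overlapping windows can have equal diagrams, and a diagram is not differentiable where lengths tie or the spanning tree changes.

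Lemma 4 of Appendix B supplies the count. It says that the values and directional derivatives of a typical $h$, taken along a family of point lists, avoid a given semialgebraic set whose codimension exceeds the dimension of the family.

*Proof of (a).* Divide the pairs $(x,y)$ that violate the conclusion $y=F^kx$, $|k|\le g$, into finitely many families $\Theta$. To each we attach an integer $K$ with $\dim\Theta<K\le n$.

1. The windows are disjoint. Make one family $\Theta\subset\Gamma\times X$ for each pattern of coincidences within $Z(y)$, and put $K=n$.
2. The windows meet. Then $y=F^kx$ with $g<|k|\le n$. For each such $k$, take $\Theta=\Gamma$ and $K=|k|$. By nonresonance, exactly $K$ points of $Z(x)$ lie outside $Z(y)$.

In each family, list the distinct points of the two windows, and let $z$ be the list of their values under $h$.

Suppose that the diagrams agree. Root a minimum spanning tree of $h(Z(x))$ at a shared sample if there is one, and anywhere otherwise. Exactly $K$ vertices are neither the root nor samples of $Z(y)$. By (P2), the distance from each of them to its parent equals a distance between two values on $Z(y)$.

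Fix the values on $Z(y)$ and at the root, and move outward along the tree. Each of the $K$ vertices is confined to finitely many spheres, possibly of radius zero, centered at its parent. These have codimension at least one in $\mathbb R^r$.

Taking the union over all rooted trees, we find that $z$ lies in a fixed semialgebraic set of codimension at least $K$. Lemma 4 excludes this for typical $h$.

*Proof of (b).* The upper bound follows from Eq. (2). Part (a) applies because $\dim(\Gamma\times X)\le g+m$.

*The exceptional set.* Fix $|k|\le g$. Let $\Theta_k$ consist of the pairs $(x,u)$, where $x\in\Gamma$ and $u$ is a unit tangent vector to $M$ at $F^kx$. Since $M$ is $C^2$, we have $\dim\Theta_k\le g+m-1<n$. Put $J=\{0,\dots,n\}$ and $J'=\{k,\dots,k+n\}$, and define
$$z_j=h(F^jx)\quad(j\in J\cup J'),\qquad \dot z_j=Dh(F^jx)\,DF^{j-k}(F^kx)\,u\quad(j\in J').\tag{7}$$
The points $F^jx$ are distinct by nonresonance, and the vectors $DF^{j-k}(F^kx)u$ are nonzero. Let $\mathbb R^Q$ be the space of all lists $(z,\dot z)$.

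Choose a tree $G$ on $J$, a tree $G'$ on $J'$, and a bijection $\pi$ between their edges. Writing $\ell_e(z)$ for the length of an edge, set
$$E=\{(z,\dot z,\epsilon):\ \epsilon>0,\ \ \ell_e(z)=\ell_{\pi e}(z+\epsilon\dot z)\ \text{ for all } e\in G\}.$$
For fixed $z$ and $\epsilon$, these equations confine each of the $n$ nonroot vertices of $G'$ to a sphere about its parent. Hence $\dim E\le Q+1-n$.

For a nonempty semialgebraic set, $\overline E\setminus E$ is semialgebraic and has smaller dimension than $E$ [16, Sec. 2.8]. Therefore
$$B=\{(z,\dot z):(z,\dot z,0)\in\overline E\}$$
has dimension at most $Q-n$. By Lemma 4, for typical $h$ the list (7) avoids $B$, for every $(x,u)\in\Theta_k$ and every choice of $k,G,G',\pi$. Fix such an $h$ for which (a) also holds.

*The lower bound.* If it fails, there are $x_i\in\Gamma$ and $y_i\in X$ with
$$\epsilon_i=\min_{|k|\le g}|y_i-F^kx_i|>0,\qquad S(x_i,y_i)=o(\epsilon_i).$$
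Pass to a subsequence with $(x_i,y_i)\to(x,y)$. Then $S(x,y)=0$, so (a) gives $\epsilon_i\to0$.

Along a further subsequence the minimizing $k$ is constant, and $(y_i-F^kx_i)/\epsilon_i\to u$ with $(x,u)\in\Theta_k$. Put $z_j^{(i)}=h(F^jx_i)$. Then $z^{(i)}\to z$ and
$$h(F^{j-k}y_i)=z^{(i)}_j+\epsilon_i\,(\dot z_j+o(1)),\qquad j\in J'.\tag{8}$$

By (P2), we may also assume that the two minimum spanning trees $G,G'$ are constant, and that a constant bijection $\pi$ matches their edge lengths up to $o(\epsilon_i)$.

Now correct the configuration (8) so that the lengths match exactly. Keep one vertex of $G'$ fixed, and stretch each edge along its own direction to the length of its partner in $G$. For an edge of length zero, use any direction. Each vertex moves by $o(\epsilon_i)$.

The corrected configuration is therefore $z^{(i)}+\epsilon_i\dot z^{(i)}$ with $\dot z^{(i)}\to\dot z$. By construction, $(z^{(i)},\dot z^{(i)},\epsilon_i)\in E$. Thus $(z,\dot z)\in B$, a contradiction. ∎

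### C. Optimality

**Theorem 3.** *Let $X$ be a smooth submanifold of dimension $m\ge1$, and let $\Gamma$ be a smooth submanifold of dimension $g$, both without boundary. For every $r\ge1$, each of the following occurs on a nonempty $C^1$-open set of observables.*

*(a) If $n\le g+m$, then $S(x,y)=0$ for some $x\in\Gamma$ and $y\in X$ with disjoint windows. If $g<m$, one can take $y\notin\Gamma$.*

*(b) If $1\le k\le\min(g,n)$, then $S(x,F^kx)=0$ for some $x\in\Gamma$.*

The base observable $h_0$ may be chosen in these open sets. Hence neither the sample count nor the shift bound in Theorem 2 can be improved, even by using holes. The hypotheses hold, for example, for Anosov flows at all but countably many $t_s$.

*Proof.* Let $e_1$ be the first coordinate vector of $\mathbb R^r$. If each $z_j$ is within $1/10$ of $je_1$, then Lemma 1 applies at every scale, and the minimum spanning tree is the path $z_0z_1\cdots z_n$. The diagrams then depend only on the unordered step lengths. For a window of $x$, these are
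$$\ell_j(x)=|h(F^jx)-h(F^{j-1}x)|.$$

(a) Choose $x_0\in\Gamma$ and a nearby point $y_0\ne x_0$ of $X$, outside $\Gamma$ if $g<m$. Their $2N$ samples are distinct. Using bump functions, prescribe
$$h(F^jx_0)=h(F^jy_0)=je_1,\qquad0\le j\le n,$$
together with arbitrary derivatives at these points.

Let $h_1$ be the first component of $h$. At $x_0$ and $y_0$ we have $d\ell_j=d(h_1\circ F^j)-d(h_1\circ F^{j-1})$. Since $DF$ is invertible, all these covectors can be chosen freely. As $n\le g+m$, we can make
$$(x,y)\mapsto\big(\ell_j(x)-\ell_j(y)\big)_{j=1}^n$$
a submersion on $\Gamma\times X$ at its zero $(x_0,y_0)$. By the implicit function theorem, a nearby zero persists under $C^1$-small changes of $h$. At that zero, $S=0$.

(b) Prescribe $h(F^jx_0)=je_1$ for $0\le j\le n+k$. The windows of $x$ and $F^kx$ share the steps $k+1,\dots,n$. Their diagrams therefore agree when $\ell_j(x)=\ell_{n+j}(x)$ for $1\le j\le k$. Since $k\le g$, these $k$ equations can be given independent differentials on $\Gamma$ at $x_0$. A solution persists as before. ∎

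### D. Itineraries and Markov chains

We now apply the rule of Sec. III C at every sampling time along a trajectory.

**Theorem 4.** *(a) Let $\nu$ be a nonatomic ergodic invariant probability measure for $F$ on $X$, and let $\sigma$ be continuous at $\nu$-almost every point. Suppose that $n>\dim X$. For typical $h$ and every $\beta>0$, there is $\mu>0$ with the following property. If $\eta\le\mu$ and every point of $\operatorname{supp}\nu$ is within $\mu$ of $\Lambda$, then along $\nu$-almost every trajectory the upper frequency of wrong symbols is at most $\beta$.*

*(b) Suppose that Eq. (6) holds, and let $\lambda$ be a Lipschitz constant of $v$ on $X$. For every $y\in\Gamma$ there is $|k|\le g$ such that*
$$|f^t\hat y-f^{t+kt_s}y|\le Ce^{\lambda|t|}\big(\operatorname{dist}(y,\Lambda)+\eta\big)\qquad(t\in\mathbb R).\tag{9}$$

In (a), the inferred frequency of each word of length $L$ is asymptotically within $L\beta$ of its true probability. The inferred transition probabilities, conditioned on any word of positive probability, therefore converge to the true ones as $\mu\to0$. Suitable base sets exist whenever periodic orbits are dense in $\operatorname{supp}\nu$, as on Axiom A attractors. No independence of the measurement errors is assumed.

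In (b), the selected periodic orbit has the same symbol as the shifted trajectory whenever the latter is farther than the right side of Eq. (9) from the other regions. For a fixed margin, the guaranteed time span grows as the logarithm of the inverse error.

*Proof.* (a) Since $\nu$ is ergodic and nonatomic, almost every $y$ is nonresonant. For such a $y$, Theorem 2(a) with $\Gamma=\{y\}$ shows that a typical $h$ gives $S(x,y)>0$ for all $x\in X\setminus\{y\}$.

The set of $(y,a,\omega)$ for which this fails is a countable union of compact sets. By Fubini's theorem, for typical $h$ the same conclusion holds for $\nu$-almost every $y$. This step parallels the probabilistic Takens theorem [12].

Define the Borel sets
$$U_\delta=\{y\in X:\ S(x,y)<\delta\ \text{ for some } x\in X \text{ with }\sigma(x)\ne\sigma(y)\}.$$
Suppose that $y$ belongs to every $U_\delta$. By compactness, either $\sigma$ is discontinuous at $y$, or $S(x,y)=0$ for some $x\ne y$. Both possibilities have measure zero, so $\nu(U_\delta)\le\beta$ for some $\delta>0$.

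By Eq. (4), when $\mu$ is small enough, a point of $\operatorname{supp}\nu$ can receive a wrong symbol only if it lies in $U_\delta$. Birkhoff's ergodic theorem completes the proof.

(b) Combine Eqs. (4) and (6) to obtain Eq. (9) at $t=0$, and apply Grönwall's inequality. ∎

## V. Discussion

Theorem 1 settles, for dense sampling, the question of robustness raised in Ref. 1. Suppose that $\gamma$ has no twin for either of two inner products. Parts (a) and (b) then give
$$S'\le C(S+t_s)^{1-1/p}$$
for the corresponding shadowing distances, and likewise with $S$ and $S'$ exchanged.

The hypothesis cannot be dropped. Take a flow on $\mathbb R^4$ with two nondegenerate orbits of equal period, given by the unit circles in the $(\xi_1,\xi_2)$ and $(\xi_3,\xi_4)$ planes, and let $X$ be their union. They are twins for the Euclidean norm. They are not twins for the coordinate weights $(3/2,3/2,1/2,1/2)$, because rescaling a circle rescales its diagram. As $t_s\to0$, the shadowing distance between them vanishes for the first norm and stays away from zero for the second.

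The sample counts of Theorem 2 are small. For the Rössler system, where $m\le3$, five scalar samples suffice in Theorem 4(a). Six give a test for a nonresonant periodic orbit at any phase. The Kuramoto–Sivashinsky periods and sampling time in Ref. 1 give $n=20,64,73,72$. Where the symmetry-reduced flow is smooth, the three longer orbits satisfy $n>1+m$ even with $m=30$. The shortest is covered by Theorem 2(a) if $\dim X<19$.

For $r=1$, the diagram ${\rm PD}_0$ is the unordered list of gaps between the sorted readings. Theorem 2 is then a delay embedding theorem without time order. If $d$ is the upper box dimension of $X$, the ordered theorem [11] uses $N>2d$ readings. At nonresonant points, $N>2d+1$ readings suffice after their order, offset, and overall sign are discarded. The only further cost is the time shift, which Theorem 3 shows to be unavoidable.

Our constants come from compactness and are not explicit, so the theorems do not certify a particular numerical threshold or a particular finite base set. Theorem 1 covers a principal component projection only if it is bi-Lipschitz on $X$. Theorem 2 covers any projection, but only after the perturbation (3). Theorem 4 recovers the statistics of the symbols without asserting that they form a Markov process.

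## VI. Conclusion and perspectives

We have shown when persistence diagrams justify an inference of shadowing. Under dense sampling, the birth of a hole detects recurrence, and twins are the only obstruction for a nondegenerate orbit. After a small random change of observable, the components alone locate the trajectory with the optimal number of samples, and they recover its symbolic dynamics.

A natural next step is to estimate the constant $c$ in Eq. (6) in terms of $N$, $t_s$, and the size of the perturbation. Such an estimate would turn these guarantees into rules for choosing the parameters in turbulent flows.

## Appendix A: Wasserstein distances for samples of a curve

**Lemma 2.** *Let $A,A'\subset\mathbb R^r$ be finite sets, each lying on a curve of length at most $\mathcal L$. If their diagrams in degree $0$ or $1$ are within bottleneck distance $\delta>0$, then $W_p\le C\delta^{1-1/p}$ for $p>1$. The constant depends only on $\mathcal L$, $r$, and $p$.*

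The proof combines a known count of births [17,18] with the summation argument of Ref. 19.

*Proof.* We first show that $K$ points have at most $3^rK$ bars in either degree. Degree zero is clear. For degree one, add the edges in order of length, breaking ties arbitrarily, each with the triangles that it completes. An edge creates at most one hole, and none if it completes a triangle.

Suppose that $xy$ and $xz$ both complete no triangle. Then $yz$ is added after both, so it is a longest side of $xyz$, and the angle at $x$ is at least $60^\circ$. A volume comparison allows at most $3^r$ directions with this separation. This proves the count.

For $\epsilon<\mathcal L$, a maximal $\epsilon/4$-separated subset of $A$ has at most $1+4\mathcal L/\epsilon$ points. By (P1), its diagram is within $\epsilon/2$ of that of $A$, so every bar of $A$ longer than $\epsilon$ is matched to one of its bars. No bar is longer than $\mathcal L$. Thus $A$, and likewise $A'$, has at most $C/\epsilon$ bars longer than $\epsilon$, for all $\epsilon>0$.

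Take a matching of bottleneck cost at most $\delta$. Keep the pairs that contain a bar longer than $\delta$, and send all other bars to the diagonal. For finite $p>1$,
$$W_p^p\le \frac C\delta(2\delta)^p+\sum_{j\ge0}\frac{C\,2^{j+1}}{\delta}\,(2^{-j}\delta)^p\le C'\delta^{p-1}.$$
The case $p=\infty$ is immediate. ∎

## Appendix B: Dimension count

Below, $\Theta$ is a subset of a Euclidean space. We use that a semialgebraic set is a finite union of smooth manifolds of no larger dimension [16, Sec. 2.9].

**Lemma 3.** *Let $A_\theta:\mathbb R^K\to\mathbb R^Q$ be surjective affine maps whose coefficients are locally Lipschitz in $\theta\in\Theta$. Let $B\subset\mathbb R^Q$ be semialgebraic, with codimension greater than $\dim\Theta$. For almost every $\omega$, we have $A_\theta\omega\notin B$ for all $\theta$.*

*Proof.* Near any $\theta_0$, one fixed $Q\times Q$ minor of the linear part is invertible. Solve $A_\theta\omega=b$ for the corresponding $Q$ coordinates of $\omega$. The exceptional $\omega$ arising from this neighborhood form a locally Lipschitz image of a subset of $\Theta\times B\times\mathbb R^{K-Q}$. This image has dimension at most
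$$\dim\Theta+\dim B+K-Q<K.$$
Countably many such neighborhoods cover $\Theta$. ∎

**Lemma 4.** *Let $\dim\Theta<n$. Suppose that $\theta\in\Theta$ specifies, in a locally Lipschitz way, a list of at most $2N$ distinct points $\xi_i\in\mathbb R^D$ and nonzero vectors $u_i$ at no more than $N$ of them. Let $B$ be a semialgebraic set of codimension greater than $\dim\Theta$ in the space of lists $(h(\xi_i),Dh(\xi_i)u_i)$. For almost every $a$, and then almost every $\omega$, the observable (3) gives a list outside $B$ for all $\theta$.*

*Proof.* Call $a_j$ *good* for $\theta$ if it is orthogonal to none of the nonzero vectors $\xi_i-\xi_{i'}$ and $u_i$. For each $j$, select one of these vectors and call it $c_j(\theta)$. There are finitely many such selections. For each, the map
$$a\mapsto\big(\langle a_j,c_j(\theta)\rangle\big)_{j=1}^n$$
is onto $\mathbb R^n$. Apply Lemma 3 to these maps and the set $\{0\}$. It shows that, for almost every $a$, every $\theta$ has a good direction.

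For a good $a_j$, the nodes $\langle a_j,\xi_i\rangle$ are distinct and $\langle a_j,u_i\rangle\ne0$. Prescribing the list then amounts to at most $3N$ Hermite interpolation conditions on each component of the polynomial $\sum_{l<3N}\omega_{jl}t^l$. These can always be solved.

The affine map from $\omega$ to the list is therefore onto for every $\theta$. Its coefficients are locally Lipschitz in $\theta$, so Lemma 3 applies again. ∎

Finally, the parameter sets on which Theorem 2 fails are Borel. In part (a) the set is a countable union of compact sets, and in part (b) it is a countable intersection of open sets. Fubini's theorem thus turns the iterated statement of Lemma 4 into the statement for almost every $(a,\omega)$.
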